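\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\x}{\mathsf{x}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\hot}{\mathbin{\widehat\otimes}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\ad}{ad}
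\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{im}

\title{String topology operations via holonomy and supertraces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cieliebak and Volkov showed that Chen's iterated integrals, followed by
homotopy transfer, carry the string bracket and cobracket of a closed
oriented manifold to the twisted Lie bialgebra operations on cyclic
cochains of its cohomology. We give a short proof of this theorem. It
treats sums over graphs as operators on differential forms and obtains
the cobracket identity from the supertrace of one commutator.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Fix a closed connected oriented manifold $M$ of dimension $n\geq1$ with a
point $q_0$, and write $\Lambda$ for the space of smooth loops
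$S^1=\R/\Z\to M$. Intersections of loops give rise to the {\em string
bracket} $\mu^{S^1}$ of Chas and Sullivan~\cite{CS} and to the {\em string
cobracket} $\lambda^{S^1}$~\cite{Sul,GH}. Both are operations of degree
$2-n$ on $H_*^{S^1}(\Lambda,q_0)$. Coefficients are always real.

These operations have algebraic counterparts. Let $\HH$ be a space of
representatives for the cohomology of the de Rham algebra $\Om=\Om^*(M)$.
By~\cite{CFL}, the dual cyclic bar complex $B^{\rm cyc*}\HH$ carries a
bracket $\fp_{2,1,0}$ and a cobracket $\fp_{1,2,0}$. Cieliebak and
Volkov~\cite{CV1} twist this structure by a Maurer--Cartan element
$\fm=\{\fm_{\ell,g}\}$ built from configuration space integrals of a
propagator. The twist leaves the bracket unchanged. Trees contribute a
differential $\fp_{1,1,0}^\fm$, and graphs with one cycle correct the
cobracket to $\fp_{1,2,0}^\fm$. Chen's iterated integrals and homotopy
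transfer link the two sides by the composition
$$
 \F:H_*^{S^1}(\Lambda,q_0)\xrightarrow{\bar J_{\lambda*}}
 \ol{HC}^*_\lambda(\Om)\xrightarrow{\iota_*}HC^*_\lambda(\Om)
 \xrightarrow{\G_\lambda^*}H(B^{\rm cyc*}\HH,\fp_{1,1,0}^\fm),
$$
which passes through reduced and unreduced cyclic cohomology. Our purpose
is to give a simpler proof of the following result.

\begin{theorem}[{Cieliebak--Volkov~\cite[Theorem 1.1]{CV2}}]\label{thm:main}
For every $M$, every $\HH$ and every propagator,
$$
 \F\circ\mu^{S^1}=\fp_{2,1,0}\circ\F^{\otimes2}
 \qquad\text{and}\qquad
 \F^{\otimes2}\circ\lambda^{S^1}=2\,\fp_{1,2,0}^\fm\circ\F .
$$
\end{theorem}

For simply connected $M$ the map $\bar J_{\lambda*}$ is an
isomorphism~\cite{CV0}. Transporting the string operations along it gives,
as in~\cite{CV2}, the following consequence.

\begin{corollary}
For simply connected $M$, the operations on $\ol{HC}^*_\lambda(\Om)$ which
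correspond to $\mu^{S^1}$ and $\lambda^{S^1}$ are intertwined by
$\G_\lambda^*\circ\iota_*$ with $\fp_{2,1,0}$ and $2\,\fp_{1,2,0}^\fm$.
\end{corollary}

Here is the idea of the proof. Homotopy transfer along the homotopy
operator $P$ produces a flat connection $\om$ on $M$ with values in a free
algebra, and $\F(c)$ is the integral over $c$ of the trace of its
holonomy. If $X$ is the Hamiltonian derivation of $\F(c)$, then the
twisted cobracket is $\Div X+X\Theta$ with
$\Theta=\Str\log(1-\ad_\om P)$. We write down an operator $T$ on forms
whose compression to $\HH$ is the Jacobian of $X$, and whose commutator
with the twisted differential is $\pm\ad_{X\om}$. The supertrace of one
regularized commutator then has three terms, which are $\Div X$, $X\Theta$
and the string cobracket. The only estimate is
Proposition~\ref{prop:wheel}, which removes the regularization.

\begin{remark}
The proof in~\cite{CV2} proceeds graph by graph. It requires Stokes'
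theorem on singular compactified configuration spaces, real analytic
families of loops, an analysis of hidden faces, and cancellations among
several classes of ribbon graphs. An earlier and closely related theorem
of Naef and Willwacher~\cite{NW} rests on the graph model
of~\cite{CW} for compactified configuration spaces. We need none of this
machinery, and we take from~\cite{CV1,CV2} only the definitions and
conventions that enter the statement.
\end{remark}

\begin{remark}
Several ingredients are borrowed. The connection $\om$ is
Chen's~\cite{Chen}. Computing brackets by varying holonomy goes back to
Goldman~\cite{Gol}, and in higher dimensions to~\cite{CFP,AZ}. Closest in
method is the work of Alekseev and Naef~\cite{AN}, who obtain both bracket
and cobracket for surfaces of genus zero from derivatives of the holonomy
of the Knizhnik--Zamolodchikov connection. For surfaces, the cobracket is
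written as a divergence in~\cite{AKKN,Tan}. One-loop graphs are treated as
supertraces in~\cite{Mnev}, and our use of Thom forms and short geodesics
follows Hingston and Wahl~\cite{HW}. The symmetry in the proof of
Proposition~\ref{prop:wheel} is Kontsevich's involution~\cite{Kon}, which
also enters~\cite{CV2}. The contribution of this paper is the supertrace
argument of~\S\ref{ss:cobracket} with its regularization.
\end{remark}

\begin{remark}[Signs]\label{rem:signs}
The operations $\fp$ are usually written on a degree shift of
$B^{\rm cyc*}\HH$. We move them to the unshifted space, where $\F$ has
degree zero, and use the Koszul rule in place of explicit sign exponents.
The symbol $\pm$ denotes a sign depending only on $n$ and the degrees of
the inputs. A sign of this kind amounts to a choice of orientation for the
intersection loci that define $\mu^{S^1}$ and $\lambda^{S^1}$. This choice
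is left unspecified in~\cite{CV2}. We prove both identities with a sign
$\pm$ and orient the loci so that it becomes $+$.
\end{remark}

{\bf Structure of the paper. }
There are four parts.

{\em I. Algebra (\S\ref{sec:alg}). }
We express homotopy transfer and the untwisted operations through
derivations of a free algebra.

{\em II. Topology (\S\ref{sec:top}). }
We write $\F$ and the string operations as integrals of holonomy.

{\em III. Analysis (\S\ref{sec:ana}). }
We show that the one-loop integrals are limits of supertraces, and we
identify the twisted cobracket.

{\em IV. Proof (\S\ref{sec:proof}). }
We derive Theorem~\ref{thm:main} from two propositions, one for each
operation, and then prove them.

\section{Cyclic words and homotopy transfer}\label{sec:alg}

This section sets up the algebraic side of Theorem~\ref{thm:main}.
Commutators are graded, and $|\cdot|$ denotes the degree.

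\subsection{Propagators}

Choose a complement $\HH$ of $\im d$ in $\ker d\subset\Om$. Let $\Pi$ be
the projection onto $\HH$ which is orthogonal for the pairing
$\int_M\beta\gamma$. A {\em propagator} is an $(n-1)$-form $G$ on the
complement of the diagonal in $M\times M$, smooth up to $r=0$ in polar
coordinates $(z,z+r\theta)$, such that
$P\beta(y)=\int_xG(x,y)\beta(x)$ satisfies
\begin{equation}\label{eq:P}
 [d,P]=\Pi-1,\qquad
 \int_M(P\beta)\gamma=(-1)^{|\beta|}\int_M\beta\,P\gamma .
\end{equation}
We fix one, without assuming $P^2=0$ or $P\Pi=0$. In polar coordinates $P$
is an integral over compact fibres, so it acts continuously on $\Om$. By
symmetry it extends to the space $\Om'$ of currents, where
$[d,P]=\Pi-1$ still holds.

\subsection{Cyclic words}

Let $A$ be the dual of the tensor coalgebra on $\HH[1]$. Given a
homogeneous basis $e_\nu$ of $\HH$, let $\x^\nu$ be minus the dual basis,
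with $|\x^\nu|=1-|e_\nu|$. Then $A$ is the algebra of noncommutative power
series in the letters $\x^\nu$, and $\xi=\sum e_\nu\x^\nu$ is an
$A$-valued form of degree one. Words are written to the right of forms, so
$d$, $P$ and integrals act on the first factor. Smoothness and convergence
are understood for each word separately.

{\bf Traces. }
Let
$$
 \tr:A\longrightarrow\CC=A/\bigl(\R+\ol{[A,A]}\bigr)
$$
be the projection onto nonempty cyclic words. Summation over the cyclic
rotations of a word identifies $\CC$ with $B^{\rm cyc*}\HH$. Likewise
$\CC\hot\CC$ is identified, by the Koszul rule, with the dual of
$B^{\rm cyc}\HH\otimes B^{\rm cyc}\HH$. Put $A^e=A\hot A^{\rm op}$. The map
$\tr\otimes\tr:A^e\to\CC\hot\CC$, again denoted by $\tr$, kills
commutators, and
\begin{equation}\label{eq:pure}
 \tr(A\otimes1+1\otimes A)=0 .
\end{equation}
Continuous derivations of $A$ act on $A^e$, $\CC$ and $\CC\hot\CC$. Such a
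derivation $X$ may be prescribed by an arbitrary element
$X\xi\in\HH\otimes A$.

Let $\NN$ be the bimodule of series in words with exactly one letter from
a second alphabet $\p\x^\nu$, where $|\p\x^\nu|=|\x^\nu|$. It is a free
left $A^e$-module on these letters, and $\x^\nu\mapsto\p\x^\nu$ extends to
a derivation $\p:A\to\NN$ of degree zero. We also write $\tr$ for the
passage to cyclic words in $\NN$.

{\bf Operators. }
An {\em operator} is a series, indexed by the words of $A^e$, of
continuous linear maps $\Om\to\Om'$. It acts on forms with values in $A$,
$\NN$ or $A^e$. It is {\em regular} if its coefficients preserve $\Om$ and
extend continuously to $\Om'$. For an $A$-valued current $V$, the operator
$\ad_V=[V,\cdot\,]$ is multiplication by $V\otimes1-1\otimes V$.

\subsection{Homotopy transfer}

Define an $A$-valued form $\om$ and a derivation $Q$, both of degree one,
by
\begin{equation}\label{eq:omega}
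 \om=\xi+P(\om^2),\qquad Q\xi=-\Pi(\om^2).
\end{equation}
Iteration yields the sums over planar binary trees of~\cite{KS}. Thus
$-\om$ is the $A_\infty$-morphism $\HH\to\Om$ which defines $\G_\lambda$,
and $Q$ is dual to the transferred $A_\infty$-structure. On $\CC$ it
induces $\pm\fp_{1,1,0}^\fm$. The $A_\infty$-relations read
\begin{equation}\label{eq:flat}
 (d+Q)\om+\om^2=0,\qquad Q^2=0 .
\end{equation}
Indeed, $R=(d+Q)\om+\om^2$ satisfies $R=-P[R,\om]$, so it vanishes by
induction on word length, and then $Q^2\xi=\Pi d(\om^2)=0$.

On $\CC$ and $\CC\hot\CC$ we write $\equiv$ for equality modulo $\im Q$.
Both complexes are duals, so $\im Q$ consists of the functionals which
vanish on all cycles. Hence {\em the relation $\equiv$ passes to limits}.
Moreover, $H(\CC)^{\otimes2}$ embeds in $H(\CC\hot\CC)$.

Put $a=\ad_\om$ and $D=d+Q+a$, and define the regular operators
\begin{gather*}
 i=(1-Pa)^{-1}\Pi,\qquad p=\Pi(1-aP)^{-1},\qquad E=ip,\\
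 K=(1-Pa)^{-1}P=P(1-aP)^{-1}.
\end{gather*}
The geometric series converge because $a$ increases word length. Part (a)
below is an instance of the homological perturbation lemma.

\begin{lemma}\label{lem:pert}
Let $V$ be an $A$-valued current and $\eta$ a form with values in
$\HH\otimes A$ or $\HH\otimes\NN$. Then
\begin{itemize}
\item[(a)] $[D,K]=E-1$;
\item[(b)] $X\om=i(X\xi)$ for every derivation $X$, including $X=\p$;
\item[(c)] $\int_M\tr(V\,i\eta)=\int_M\tr(pV\,\eta)$;
\item[(d)] $\p(pV)=p\bigl(\p V+(-1)^{|V|}\ad_{KV}\p\om\bigr)$.
\end{itemize}
\end{lemma}

\begin{proof}
By~\eqref{eq:flat} we have $[D,a]=a^2$, and by~\eqref{eq:P} we have
$[D,P]=\Pi-1+aP+Pa$. So (a) follows from
$$
 (1-Pa)[D,K](1-aP)=[D,P]-P[D,a]P=\Pi-(1-Pa)(1-aP).
$$
Applying $X$ to~\eqref{eq:omega} gives $X\om=X\xi+Pa(X\om)$, which is (b).
For the pairing $\int_M\tr(\beta\gamma)$, the operator $P$ is symmetric and
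$a$ is antisymmetric in the graded sense. Hence $Pa$ is adjoint to $aP$,
which gives (c). For (d), note that $V_1=(1-aP)^{-1}V$ satisfies
$V_1=V+[\om,PV_1]$ and $PV_1=KV$. Therefore
$(1-aP)\p V_1=\p V+[\p\om,KV]$, and the last term equals
$(-1)^{|V|}\ad_{KV}\p\om$.
\end{proof}

\subsection{The untwisted operations}

The {\em gradient} $\nabla W\in\HH\otimes A$ and the {\em Hamiltonian
derivation} $X_W$ of $W\in\CC$ are defined by
$$
 \p W=\int_M\tr(\nabla W\,\p\xi),\qquad X_W\xi=\nabla W .
$$
Substituting $X\x^\nu$ for $\p\x^\nu$, we get for every derivation $X$ of
$A$
\begin{equation}\label{eq:XW}
 XW=\pm\int_M\tr(\nabla W\,X\xi).
\end{equation}
The {\em Jacobian} $J_X\in{\rm End}(\HH)\otimes A^e$ and the {\em
divergence} of $X$ are defined by
$$
 \p(X\xi)=J_X\,\p\xi,\qquad \Div X=\Str J_X\in\CC\hot\CC,
$$
where $\Str$ combines the supertrace on $\HH$ with $\tr$.

We recall the operations of~\cite{CFL}. Let $e^\nu$ be the basis dual to
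$e_\nu$ for the pairing $(-1)^{|\beta|}\int_M\beta\gamma$, and let
$\|\cdot\|$ be the degree of a word in $\HH[1]$. Then
$\fp_{2,1,0}(W_1,W_2)$ and $2\,\fp_{1,2,0}W$ are the cyclic
symmetrizations of the functionals
\begin{align*}
 \alpha&\longmapsto\sum_{\alpha=\alpha'\alpha''}\sum_\nu
 (-1)^{\|e_\nu\|+\|e^\nu\|\|\alpha'\|}\,
 W_1(e_\nu\alpha')\,W_2(e^\nu\alpha''),\\
 \alpha'\otimes\alpha''&\longmapsto\sum_\nu
 (-1)^{\|e_\nu\|+\|e^\nu\|\|\alpha'\|}\,
 W(e_\nu\alpha'e^\nu\alpha'').
\end{align*}

\begin{lemma}\label{lem:ops}
We have $\fp_{2,1,0}(W_1,W_2)=\pm X_{W_1}W_2$ and
$2\,\fp_{1,2,0}W=\pm\Div X_W$.
\end{lemma}

\begin{proof}
Write $\xi=\sum e^\nu\x_\nu$. The definition of $X_W$ says that
$X_W\x_\nu$ is the functional $\alpha\mapsto\pm W(e_\nu\alpha)$, with a
sign independent of $\nu$. Substituting $X_{W_1}\x_\nu$ for one letter
$\x_\nu$ of $W_2$ in all possible ways gives the first functional above.
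The $\nu$-th diagonal entry of $J_{X_W}$ arises by deleting one letter
$\x_\nu$ from $X_W\x_\nu$. Its value on $\alpha'\otimes\alpha''$ is
$\pm(-1)^{\|e^\nu\|\|\alpha'\|}W(e_\nu\alpha'e^\nu\alpha'')$, and the
supertrace supplies the factor $\pm(-1)^{\|e_\nu\|}$.
\end{proof}

\section{String topology and Chen's iterated integrals}\label{sec:top}

In this section we turn the topological side of Theorem~\ref{thm:main}
into integrals of smooth forms. For a map $g:N\to N'$ of compact oriented
manifolds, define the current $g_*\gamma$ by
$\int_{N'}(g_*\gamma)\beta=\int_N\gamma\,g^*\beta$. For closed manifolds,
$g_*$ commutes with $d$ in the graded sense. With $I=[0,1]$, we write
$\int_I$ for the pushforward along $I\times N\to N$. Then $[d,\int_I]$ is
the restriction to $t=1$ minus the restriction to $t=0$.

\subsection{String topology operations}\label{ss:string}

The map $H_*^{S^1}(\Lambda)\to H_*^{S^1}(\Lambda,q_0)$ is onto, so we may
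work with absolute classes. By Thom's theorem~\cite{Thom}, the real
homology of a space is spanned by images of closed oriented manifolds.
Applying this to the Borel construction of $\Lambda$ and pulling back the
circle bundle, we see that it suffices to treat classes $c$ of the
following form. We are given a principal circle bundle $B\to B/S^1$ over a
closed oriented manifold and a map $u:B\to M$, and $c$ is represented by
the equivariant map
$$
 f:B\to\Lambda,\qquad f_q(t)=u(t\cdot q).
$$
The class $f_*[B]$ is the image of $c$ under the Gysin (or marking) map.
Only the homotopy class of $u$ matters, so we take $u$ smooth and generic.

{\bf Bracket. }
Let $c_1,c_2$ be given by transverse maps $u_j:B_j\to M$. Then
$\mu^{S^1}(c_1,c_2)$ is the equivariant class of the family of
concatenations of $f_{1,q_1}$ and $f_{2,q_2}$, parametrized by the fibre
product $B_1\times_MB_2$.

{\bf Cobracket. }
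Put
$$
 e:I\times B\to M\times M,\qquad e(t,q)=\bigl(f_q(0),f_q(t)\bigr).
$$
Since the circle acts freely on $B$, the multijet transversality
theorem~\cite{GG} shows that for generic $u$ the map $e$ is transverse to
the diagonal on $(0,1)\times B$, and $q\mapsto f_q'(0)\in TM$ is transverse
to the zero section. Let $L\subset I\times B$ be the closure of
$\{0<t<1,\ f_q(0)=f_q(t)\}$. Modulo pairs containing a constant loop,
$\lambda^{S^1}(c)$ is the equivariant class of
$$
 L\to\Lambda\times\Lambda,\qquad
 (t,q)\mapsto\bigl(f_q|_{[0,t]},\,f_q|_{[t,1]}\bigr).
$$
We shall see that $\F$ vanishes on constant loops, so this describes all
that we need.

\subsection{Holonomy}

Let $\gamma:I\times N\to M$ be a family of piecewise smooth paths. Its
{\em holonomy} is the $A$-valued form of degree zero on $N$ given by
$$
 U(\gamma)=\sum_{k\geq0}\int_{0\leq t_1\leq\dots\leq t_k\leq1}
 \dot\om(t_1)\cdots\dot\om(t_k)\,dt_1\cdots dt_k,\qquad
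 \dot\om=\iota_{\p/\p t}\gamma^*\om .
$$
It is invariant under reparametrization, multiplicative under
concatenation, and equal to $1$ on constant paths~\cite{Chen}. We write
$U_{st}$ for the holonomy of $\gamma|_{[s,t]}$, and $\om_t$ for the
pullback of $\om$ under evaluation at time $t$. Then
\begin{equation}\label{eq:hol}
 (d+Q)U=U\om_1-\om_0U,\qquad
 \p U=\int_IU_{0t}\,(\gamma^*\p\om)\,U_{t1}.
\end{equation}
Both formulas come from the equation
$\frac{d}{dt}U_{0t}=U_{0t}\dot\om(t)$. For the first, \eqref{eq:flat} shows
that $(d+Q)U_{0t}+\om_0U_{0t}-U_{0t}\om_t$ solves the same equation with
initial value zero. The second is variation of constants.

For a family of loops, $\tr U$ is $(d+Q)$-closed and vanishes on constant
loops. Rotating the loops by $t$ replaces $U$ by $U_{t1}U_{0t}$, which has
the same trace. So for $(B,u)$ as above the form $\tr U(f)$ descends to
$B/S^1$, and we put
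$$
 W_c=\int_{B/S^1}\tr U(f)\in\CC .
$$
Evaluated on a cyclic word, this is Chen's cyclic iterated integral of the
image of that word under the transfer morphism, which is the definition of
$\F$. In the normalization of~\cite{CV2} we have $\F(c)=(-1)^n[W_c]$.

Similarly, the equivariant class of a cycle $C\to\Lambda$ is sent by $\F$
to $(-1)^n\int_C\tr U$. By the K\"unneth formula and Fubini's theorem,
that of a cycle $(\ell_1,\ell_2):C\to\Lambda\times\Lambda$ is sent by
$\F^{\otimes2}$ to $\int_C\tr U(\ell_1)\otimes\tr U(\ell_2)$. This remains
true for cycles relative to the pairs containing a constant loop.

We record one consequence of~\eqref{eq:hol}. Let $x,y:N\to M$ be maps, let
$\gamma$ be a family of paths from $y$ to $x$, and let $\gamma'$ be a
family from $x$ to $y$. Denote by $D_x,D_y$ the differentials on $N$ formed
with $x^*\om,y^*\om$. The element $Z=U(\gamma)\otimes U(\gamma')$ acts by
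$\beta\mapsto U(\gamma)\beta U(\gamma')$, and
\begin{equation}\label{eq:parallel}
 D_y(Z\beta)=Z\,D_x\beta .
\end{equation}

\subsection{Thom forms}\label{ss:thom}

Choose a Riemannian metric, and a closed $n$-form $\tau$ on $TM$ with fibre
integral $1$ and support in the unit disc bundle. For small $\eps>0$, let
$\tau_\eps$ be the form on $M\times M$ which corresponds to $\tau$ under
$T_yM\ni v\mapsto(\exp_y\eps v,y)$. Writing $\ol{xy}$ for the short
geodesic from $x$ to $y$, define $A^e$-valued forms
$$
 h(x,y)=U(\ol{yx})\otimes U(\ol{xy}),\qquad s_\eps=\tau_\eps h .
$$

\begin{lemma}\label{lem:thom}
(a) With $U_j=U(f_j)$, and $s_\eps$ acting on $U_1$ through the bimodule
structure,
$$
 \F\mu^{S^1}(c_1,c_2)=\pm\Bigl[\lim_{\eps\to0}\int_{B_1\times B_2}
 \tr\bigl(((u_1\times u_2)^*s_\eps\cdot U_1)\,U_2\bigr)\Bigr].
$$
(b) Put $Z=U_{0t}\otimes U_{t1}$ on $I\times B$. For every small $\eps$,
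$$
 \F^{\otimes2}\lambda^{S^1}(c)
 =\pm\Bigl[\int_{I\times B}\tr(Z\,e^*s_\eps)\Bigr].
$$
\end{lemma}

\begin{proof}
By transversality, $(u_1\times u_2)^*\tau_\eps$ converges to the current
of integration over $B_1\times_MB_2$. There $h=1$, and $U_1U_2$ is the
holonomy of the concatenation. This proves (a).

For (b), let $\OO\subset I\times B$ be the set where the distance from
$f_q(0)$ to $f_q(t)$ is less than the injectivity radius. On $\OO$ we have
$$
 \Phi:=\tr(Z\,e^*h)=\tr U(\ell_1)\otimes\tr U(\ell_2),
$$
where $\ell_1,\ell_2$ are the arcs $f_q|_{[0,t]}$ and $f_q|_{[t,1]}$, closed
up by short geodesics. Thus $\Phi$ is $(d+Q)$-closed. It restricts to zero
on $\{t=0\}$ and $\{t=1\}$, since there one of the loops is constant.

The section $v=\exp_{f_q(t)}^{-1}f_q(0)$ over $\OO$ vanishes for $t=0,1$, so
$v=t(1-t)\hat v$ with $\hat v$ smooth. On these two boundary components
$\hat v$ equals $-f_q'(0)$ and $f_q'(0)$. Hence $\hat v$ and its
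restriction to the boundary are transverse to zero, and $\hat v^{-1}(0)=L$.
For $\kappa\geq0$ let $\tau^\kappa$ be the pullback of $\tau$ under the
section $(t(1-t)+\kappa)\hat v/\eps$. These forms are supported in the
compact set $\{|v|\leq\eps\}\subset\OO$, and $\tau^0=e^*\tau_\eps$. By
Stokes' theorem on $[0,\kappa]\times\OO$,
$$
 \int_\OO\tau^0\,\Phi\equiv\int_\OO\tau^\kappa\,\Phi .
$$
As $\kappa\to\infty$ the right hand side tends to $\pm\int_L\Phi$, which
represents $\pm\F^{\otimes2}\lambda^{S^1}(c)$.
\end{proof}

\section{Supertraces and integrals over configuration spaces}\label{sec:ana}

This section identifies $\fm_{2,0}$ with a limit of supertraces.

\subsection{Smoothing operators}

An operator $R$ is {\em smoothing} if it is given by
$R\beta(y)=\int_xr(x,y)\beta(x)$ with a smooth $A^e$-valued kernel $r$.
Equivalently, its coefficients map $\Om'$ continuously to $\Om$. Composing
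it with a regular operator gives a smoothing operator. Its supertrace is
$$
 \Str R=\int_M\tr r(x,x)\in\CC\hot\CC .
$$
For decomposable kernels $r=\psi\times\phi$ this is the supertrace of
linear algebra, combined with $\tr$. Such kernels span a dense subspace.

For an arbitrary operator $T$ and decomposable $r$, the operator $TR$ has
rank one, and its supertrace is, up to sign, the value of the Schwartz
kernel of $T$ on $r$. So $\Str(TR)$ extends to all smoothing $R$,
continuously in the $C^\infty$-topology of $r$. By checking on decomposable
kernels we obtain graded cyclicity of the supertrace and the following two
rules. First,
\begin{equation}\label{eq:str-comm}
 \Str[D,TR]=Q\Str(TR),
\end{equation}
because the commutators with $d$ and $a$ have zero supertrace. Second, if
$T\beta=g_{1*}(Z\,g_2^*\beta)$ for maps $g_1,g_2:N\to M$ and an
$A^e$-valued form $Z$ on $N$, then
\begin{equation}\label{eq:str-corr}
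 \Str(TR)=(-1)^{n|T|}\int_N\tr\bigl(Z\,(g_1,g_2)^*r\bigr).
\end{equation}
For $g_1=g_2={\rm id}_M$ this also holds when $Z$ is a current.

{\bf Smoothing the identity. }
Let $S_\eps$ be the operator with kernel $s_\eps$. It has the following
properties.
\begin{itemize}
\item[(S1)] $[D,S_\eps]=0$.
\item[(S2)] For smoothing $R$, the kernel of $S_\eps R$ tends to that of
 $R$ in $C^\infty$ as $\eps\to0$.
\item[(S3)] The restriction of $s_\eps$ to the diagonal is a scalar form.
\item[(S4)] In a chart, the pullback of $s_\eps$ under
 $(z,v)\mapsto(z+\eps v,z)$ extends smoothly to $\eps=0$, where it is a
 scalar form. Its support is uniformly bounded in $v$.
\end{itemize}
Indeed, (S1) follows from~\eqref{eq:parallel} and $d\tau=0$. For (S2),
write $S_\eps\beta$ as the fibre integral over $TM$ of $\tau$ times the
pullback of $h\,\beta(x)$ under $(x,y)=(\exp_y\eps v,y)$. This depends
smoothly on $\eps\geq0$ and on any parameters in $\beta$, and it equals
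$\beta$ at $\eps=0$. Properties (S3) and (S4) hold because $h=1$ on the
diagonal and $\eps^{-1}\exp_z^{-1}(z+\eps v)$ is smooth in $(z,v,\eps)$.

\subsection{Wheels}

Let $b_1,\dots,b_k$ be smooth $A^e$-valued forms on $M$, viewed as
multiplication operators. If $G$ were smooth, then
$\Str(b_1P\cdots b_kP)$ would be an integral over $M^k$, with the $b_j$
placed at $k$ points and copies of $G$ joining the points in a cycle. For
$k\geq2$ we use this integral, with the same signs, as the definition of
$\Str(b_1P\cdots b_kP)$ and call it a {\em wheel}. We estimate wheels with
the following standard bound.

\begin{lemma}\label{lem:bezout}
Let $\VV\subset\R^{m+l}$ be an open part of the zero set of $l$ polynomials
whose differentials are independent along $\VV$. Let $\phi_1,\dots,\phi_m$
be further polynomials. If all $m+l$ polynomials have degree at most two,
then
$$
 \int_{\VV\cap\{|\phi_1|,\dots,|\phi_m|\leq C\}}
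 |d\phi_1\wedge\dots\wedge d\phi_m|\leq 2^{m+l}(2C)^m .
$$
\end{lemma}

\begin{proof}
By the area formula, the left hand side is the integral over $[-C,C]^m$ of
the number of regular preimages under $(\phi_1,\dots,\phi_m)$. These are
nondegenerate solutions of $m+l$ equations in $m+l$ unknowns. By B\'ezout's
theorem~\cite{BCR}, their number is at most the product of the degrees.
\end{proof}

\begin{proposition}\label{prop:wheel}
For $k\geq2$ the wheel converges absolutely, and
$$
 \lim_{\eps\to0}\Str(b_1S_\eps Pb_2P\cdots b_kP)=\Str(b_1P\cdots b_kP).
$$
For a smooth $A$-valued form $V$ we have
$\lim_{\eps\to0}\Str(\ad_VS_\eps P)=0$.
\end{proposition}

\begin{proof}
Let $k\geq2$. Constants below may depend on the cyclic words under
consideration, but not on the small parameters $\eps$ and $\delta$.

{\bf Step 1: Cutting off. }
Choose a smooth function $\chi:\R\to[0,1]$ which equals $1$ near $0$ and
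has support in $(-1,1)$. Put $\chi_\delta=\chi(\dist^2/\delta^2)$, and let
$P_\delta$ be the regular operator with kernel $\chi_\delta G$. Since
$P-P_\delta$ is smoothing, a telescoping sum shows that
$$
 R_\delta=Pb_2P\cdots b_kP-P_\delta b_2P_\delta\cdots b_kP_\delta
$$
is smoothing. By (S2), $\Str(b_1S_\eps R_\delta)\to\Str(b_1R_\delta)$ as
$\eps\to0$.

In each term of the telescoping sum one kernel is smooth. The others form
an open chain, so they become smooth in successive polar coordinates along
the chain. By Fubini's theorem, $\Str(b_1R_\delta)$ is therefore the wheel
with the extra factor $1-\prod\chi_\delta$, where the product runs over the
$k$ edges, and this integral converges absolutely. It remains to prove:
\begin{itemize}
\item[(i)] the wheel with the extra factor $\prod\chi_\delta$ converges
 absolutely;
\item[(ii)] $|\Str(b_1S_\eps P_\delta b_2P_\delta\cdots b_kP_\delta)|
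 \leq C\delta$.
\end{itemize}
Indeed, the integral in (i) then tends to zero with $\delta$ by dominated
convergence, and we conclude by letting first $\eps\to0$ and then
$\delta\to0$.

{\bf Step 2: Rescaling. }
Expand the $b_j$ and $s_\eps$ into words, and let $s$ be one of the scalar
coefficients of $s_\eps$. The supertrace in (ii) is a finite combination of
integrals
\begin{equation}\label{eq:chain}
 \int_{M^{k+1}}b(z_0,\dots,z_{k-1})
 \prod_{j=1}^k(\chi_\delta G)(z_{j-1},z_j)\;s(z_k,z_0)
\end{equation}
with fixed smooth forms $b$. By a partition of unity, we may assume that
$b$ is supported where $z_0$ lies in a closed cube $\square$ inside a
chart. We scale the chart so that Euclidean distance is at most Riemannian
distance. Substitute $z_j=z_{j-1}+\delta r_j\theta_j$, where
$$
 (z_0,r_1,\theta_1,\dots,r_k,\theta_k)\in
 \VV:=\square\times\bigl([0,1]\times S^{n-1}\bigr)^k .
$$
Then $z_k=z_0+\delta\sigma$ with $\sigma=\sum r_j\theta_j$,
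and~\eqref{eq:chain} becomes
$\pm\int_\VV\Xi_\delta\;s(z_0+\delta\sigma,z_0)$, where $\Xi_\delta$ is the
pullback of $b\prod\chi_\delta G$.

The propagator is smooth in polar coordinates, and
$\delta^{-2}\dist^2(z,z+\delta w)$ is smooth in $(z,w,\delta)$. So
$\Xi_\delta$ is a smooth form on the compact manifold $\VV$ which depends
smoothly on $\delta\geq0$. Thus
$$
 \Xi_\delta=\Xi_0+O(\delta),\qquad
 \Xi_0=b(z_0,\dots,z_0)\prod_{j=1}^kg(z_0,r_j,\theta_j),
$$
with {\em the same} $(n-1)$-form $g$ in each factor.

The integral in (i) is a finite combination of integrals of $\Xi_\delta$
over $\{\sigma=0\}$ in the interior of $\VV$, where $\sigma$ is a
submersion. Apply Lemma~\ref{lem:bezout} with the equations
$|\theta_j|^2=1$ and $\sigma=0$, and with the $\phi$'s chosen among the
components of $z_0,r_j,\theta_j$. This proves (i).

{\bf Step 3: The leading term vanishes. }
Exchange $(r_1,\theta_1)$ with $(r_2,\theta_2)$. This fixes $z_0$ and
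$\sigma$, multiplies $\Xi_0$ by $(-1)^{n-1}$, and multiplies the
orientation of $\VV$ by $(-1)^n$. Hence
$$
 \int_\VV\Xi_0\;s(z_0+\delta\sigma,z_0)=0 .
$$

{\bf Step 4: The error term. }
Put $v=\delta\sigma/\eps$. By (S4), the form $s(z_0+\delta\sigma,z_0)$ is a
polynomial in $dz_0$ and $dv$ with uniformly bounded coefficients, and $v$
is uniformly bounded on its support. So the integrand
$(\Xi_\delta-\Xi_0)\,s$ is bounded by $C\delta$ times a finite sum of
densities $|d\phi_1\wedge\dots\wedge d\phi_m|$, with the $\phi$'s among the
components of $z_0,r_j,\theta_j,v$. These are polynomials of degree at most
two, uniformly bounded on the support. The bound in
Lemma~\ref{lem:bezout} does not involve their coefficients, so it holds
uniformly in $\delta/\eps$. This proves (ii).

For the last assertion, substitute $z_1=z_0+\eps r\theta$ in the integral
over $M^2$ which computes $\Str(\ad_VS_\eps P)$. By (S4) the integrand
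extends smoothly to $\eps=0$. There it is the trace of a scalar form times
$V\otimes1-1\otimes V$, which vanishes by~\eqref{eq:pure}.
\end{proof}

We can now define
$$
 \Theta=-\sum_{k\geq2}\frac1k\Str\bigl((aP)^k\bigr)\in\CC\hot\CC .
$$
For a derivation $X$, the cyclic symmetry of wheels gives
$X\Theta=-\sum_{k\geq2}\Str\bigl(\ad_{X\om}P(aP)^{k-1}\bigr)$. Only finitely
many $k$ contribute to each pair of cyclic words, so
Proposition~\ref{prop:wheel} yields
\begin{equation}\label{eq:XTheta}
 \lim_{\eps\to0}\Str(\ad_{X\om}S_\eps K)=-X\Theta .
\end{equation}

\subsection{The Maurer--Cartan element}

We recall the definition of the twisted cobracket from~\cite{CV1,CV2}. The
integral of a trivalent ribbon graph has a copy of $G$ on each edge and an
input from $\HH$ on each leaf, and it runs over the positions of the
vertices. The element $\fm_{1,0}$ is the sum over labelled trees. Rooting a
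tree at a leaf gives $\nabla\fm_{1,0}=\pm\Pi(\om^2)$, that is,
$Q=\pm X_{\fm_{1,0}}$. The element $2\,\fm_{2,0}$ is the sum over labelled
{\em circular} graphs, which thicken to an annulus and have a leaf on each
boundary component. A labelling orders the boundary components and selects
a leaf on each. Finally, $\fp_{1,2,0}^\fm W$ is the sum of $\fp_{1,2,0}W$
and the bracket of $W$ with each tensor factor of $\fm_{2,0}$.

\begin{lemma}\label{lem:twisted}
We have $2\,\fp_{1,2,0}^\fm W=\pm(\Div X_W+X_W\Theta)$.
\end{lemma}

\begin{proof}
In view of Lemma~\ref{lem:ops}, we have to compare $\Theta$ with
$2\,\fm_{2,0}$. A circular graph is a cycle of $k\geq2$ vertices, each
carrying a rooted tree (possibly a single leaf) on one side. The order of
the boundary components orients the cycle. In successive polar coordinates,
the vertices off the cycle range over compact fibres and contribute a
smooth integrand. So the integral converges absolutely by
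Proposition~\ref{prop:wheel}, and we may integrate out these vertices
first. By~\eqref{eq:omega}, the sum over all trees on both sides of a
vertex gives $\om\otimes1-1\otimes\om$, which is the operator $a$.

Hence $\Str((aP)^k)$ is the sum over such graphs with a marked vertex on
the cycle. Graphs with leaves on one side only are removed
by~\eqref{eq:pure}. Cyclic symmetrization selects a leaf on each side.
Labelled graphs have no automorphisms, so each occurs $k$ times, once for
each marked vertex. The factor $1/k$ in $\Theta$ cancels this multiplicity.

It remains to compare signs. The graphs in~\cite{CV1} are signed so that
Stokes' theorem yields the Maurer--Cartan equation. For circular graphs
this means that, in the differentials of the integrands, the terms with one
$G$ replaced by $dG$ add up, with a common sign, to
$2\,\fp_{1,2,0}^\fm(\fm_{1,0})$. Cutting an edge produces either a tree, or
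a tree and a smaller circular graph. So this rule fixes the signs of all
circular graphs in terms of those of trees. We must therefore check that
for $\Theta$ these terms add up to $\pm(\Div Q+Q\Theta)$.

Replacing $G$ by $dG$ means keeping the summand $\Pi$ of $[d,P]$. In the
trees, this turns $\om$ into $i\Pi(\om^2)=-Q\om$, and hence $\Theta$ into
$-Q\Theta$. On the cycle, it turns $aP$ into $-a\Pi$, and hence $\Theta$
into $\Str\bigl((1-aP)^{-1}a\Pi\bigr)=\Str(ai)$. This equals $-\Div Q$,
because $\p(Q\xi)=-\Pi ai\,\p\xi$ by~\eqref{eq:omega} and
Lemma~\ref{lem:pert}(b). The total is $-(\Div Q+Q\Theta)$, as required.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\subsection{Reduction to two propositions}

Let $c$ be given by $(B,u)$ as in~\S\ref{ss:string}. Write $U=U(f)$ and
$X_c=X_{W_c}$, and define the $A$-valued current
$$
 Y=u_*U .
$$

\begin{lemma}\label{lem:gradient}
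We have $DY=0$, $\nabla W_c=pY$ and $X_c\om=EY$.
\end{lemma}

\begin{proof}
The first claim is the pushforward of the first equation
in~\eqref{eq:hol}. By the second equation, in a local trivialization of the
circle bundle,
$$
 \tr\p U=\int_I\tr(U_{t1}U_{0t}\,u^*\p\om).
$$
Here $U_{t1}U_{0t}$ is the holonomy of the rotated loop, so it is the form
$U$ on $B$. Using Lemma~\ref{lem:pert}(b) and (c), we find
$$
 \p W_c=\int_B\tr(U\,u^*\p\om)=\int_M\tr(Y\,i\,\p\xi)
 =\int_M\tr(pY\,\p\xi).
$$
Thus $X_c\xi=\nabla W_c=pY$, and $X_c\om=ipY$ by Lemma~\ref{lem:pert}(b).
\end{proof}

\begin{proposition}\label{prop:bracket}
For classes $c_1,c_2$ given by transverse maps $u_1,u_2$,
$$
 X_{c_1}W_{c_2}\equiv\pm\lim_{\eps\to0}\int_{B_1\times B_2}
 \tr\bigl(((u_1\times u_2)^*s_\eps\cdot U_1)\,U_2\bigr).
$$
\end{proposition}

\begin{proposition}\label{prop:cobracket}
With $Z=U_{0t}\otimes U_{t1}$, we have for every small $\eps$
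$$
 \Div X_c+X_c\Theta\equiv\pm\int_{I\times B}\tr(Z\,e^*s_\eps).
$$
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}, given the two propositions]
By linearity it suffices to treat the classes of~\S\ref{ss:string}. Recall
that $\F(c)=(-1)^n[W_c]$. By Lemmas~\ref{lem:ops} and~\ref{lem:twisted}, the
left hand sides in the propositions represent
$\pm\fp_{2,1,0}(\F c_1,\F c_2)$ and $\pm2\,\fp_{1,2,0}^\fm\F c$. By
Lemma~\ref{lem:thom}, the right hand sides represent
$\pm\F\mu^{S^1}(c_1,c_2)$ and $\pm\F^{\otimes2}\lambda^{S^1}(c)$. With the
orientations of Remark~\ref{rem:signs}, this is the assertion.
\end{proof}

Both propositions rest on the following identity of smoothing operators,
which is a consequence of (S1) and Lemma~\ref{lem:pert}(a):
\begin{equation}\label{eq:key}
 [D,S_\eps K]=S_\eps E-S_\eps .
\end{equation}

\subsection{Proof of Proposition~\ref{prop:bracket}}

By~\eqref{eq:XW}, Lemma~\ref{lem:gradient} and Lemma~\ref{lem:pert}(c),
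$$
 X_{c_1}W_{c_2}=\pm\int_M\tr(EY_1\cdot Y_2)
 =\pm\lim_{\eps\to0}\int_M\tr(S_\eps EY_1\cdot Y_2),
$$
where the second equality uses (S2). Since $DY_1=0$,
equation~\eqref{eq:key} gives $S_\eps EY_1-S_\eps Y_1=D\beta$ with the
smooth form $\beta=S_\eps KY_1$. Since $DY_2=0$,
$$
 \int_M\tr(D\beta\cdot Y_2)=\int_M(d+Q)\tr(\beta Y_2)\equiv0 .
$$
So we may replace $S_\eps E$ by $S_\eps$. By the definitions of $S_\eps$
and $Y_j$,
$$
 \int_M\tr(S_\eps Y_1\cdot Y_2)=\pm\int_{B_1\times B_2}
 \tr\bigl(((u_1\times u_2)^*s_\eps\cdot U_1)\,U_2\bigr),
$$
and the proposition follows.\qed

\subsection{Proof of Proposition~\ref{prop:cobracket}}\label{ss:cobracket}

Write $X=X_c$, and let $\hat u(t,q)=u(t\cdot q)$ be the second component of
$e$. Define operators of degree $|Y|-1$ by
$$
 Y'\beta=u_*\int_IZ\,\hat u^*\beta,\qquad
 T=Y'+(-1)^{|Y|}\ad_{KY}.
$$

{\bf Step 1: The divergence. }
The second equation in~\eqref{eq:hol} says that $\p Y=Y'\p\om$. By
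Lemma~\ref{lem:pert}(d) and (b),
$$
 \p(X\xi)=\p(pY)=pT\,\p\om=pTi\,\p\xi .
$$
Thus $J_X=pTi$. By cyclicity and (S2),
\begin{equation}\label{eq:step1}
 \Div X=\Str(TE)=\lim_{\eps\to0}\Str(TS_\eps E).
\end{equation}

{\bf Step 2: The commutator with $D$. }
By~\eqref{eq:parallel}, the map $\beta\mapsto Z\,\hat u^*\beta$ commutes
with the differentials. So only the boundary terms of $\int_I$ contribute
to $[D,Y']$. At both ends we have $\hat u=u$, while $Z=U\otimes1$ at $t=1$
and $Z=1\otimes U$ at $t=0$. Since $u_*$ has degree $|Y|$, this gives
$$
 [D,Y']=(-1)^{|Y|}\ad_Y .
$$
Moreover, $[D,\ad_{KY}]=\ad_{DKY}$, and $DKY=EY-Y$ by
Lemma~\ref{lem:pert}(a). The terms $\ad_Y$ cancel, and
Lemma~\ref{lem:gradient} yields
\begin{equation}\label{eq:step2}
 [D,T]=(-1)^{|Y|}\ad_{EY}=(-1)^{|Y|}\ad_{X\om}.
\end{equation}

{\bf Step 3: The string cobracket. }
By~\eqref{eq:str-corr}, (S3) and~\eqref{eq:pure} we have
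$\Str(\ad_{KY}S_\eps)=0$. Applying~\eqref{eq:str-corr} to $Y'$, we get
\begin{equation}\label{eq:step3}
 \Str(TS_\eps)=\Str(Y'S_\eps)=\pm\int_{I\times B}\tr(Z\,e^*s_\eps).
\end{equation}
By Lemma~\ref{lem:thom}(b), this is independent of $\eps$ modulo $\im Q$.

{\bf Step 4: The supertrace of a commutator. }
From~\eqref{eq:key} and~\eqref{eq:step2},
$$
 (-1)^{|Y|}[D,TS_\eps K]=\ad_{X\om}S_\eps K-TS_\eps E+TS_\eps .
$$
By~\eqref{eq:str-comm}, the supertrace of the left hand side lies in
$\im Q$. Hence
$$
 \Str(TS_\eps E)-\Str(\ad_{X\om}S_\eps K)\equiv\Str(TS_\eps).
$$
As $\eps\to0$, the left hand side tends to $\Div X+X\Theta$
by~\eqref{eq:step1} and~\eqref{eq:XTheta}. Together with~\eqref{eq:step3},
this proves Proposition~\ref{prop:cobracket} and completes the proof of
Theorem~\ref{thm:main}.\qed

\begin{thebibliography}{99}

\bibitem{AZ} H.~Abbaspour and M.~Zeinalian, {\em String bracket and flat
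connections}, Algebr. Geom. Topol. 7 (2007); arXiv:math/0602108.

\bibitem{AKKN} A.~Alekseev, N.~Kawazumi, Y.~Kuno and F.~Naef, {\em The
Goldman--Turaev Lie bialgebra and the Kashiwara--Vergne problem in higher
genera}, arXiv:1804.09566.

\bibitem{AN} A.~Alekseev and F.~Naef, {\em Goldman--Turaev formality from
the Knizhnik--Zamolodchikov connection}, arXiv:1708.03119.

\bibitem{BCR} J.~Bochnak, M.~Coste and M.-F.~Roy, {\em Real Algebraic
Geometry}, Springer, 1998.

\bibitem{CW} R.~Campos and T.~Willwacher, {\em A model for configuration
spaces of points}, Algebr. Geom. Topol. 23 (2023).

\bibitem{CFP} A.~S.~Cattaneo, J.~Fr\"ohlich and B.~Pedrini, {\em
Topological field theory interpretation of string topology}, Comm. Math.
Phys. 240 (2003).

\bibitem{CS} M.~Chas and D.~Sullivan, {\em String topology},
arXiv:math/9911159.

\bibitem{Chen} K.-T.~Chen, {\em Iterated path integrals}, Bull. Amer. Math.
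Soc. 83 (1977).

\bibitem{CFL} K.~Cieliebak, K.~Fukaya and J.~Latschev, {\em Homological
algebra related to surfaces with boundary}, Quantum Topol. 11 (2020).

\bibitem{CV0} K.~Cieliebak and E.~Volkov, {\em Eight flavors of cyclic
homology}, Kyoto J. Math. 61 (2021).

\bibitem{CV1} K.~Cieliebak and E.~Volkov, {\em Chern--Simons theory and
string topology}, arXiv:2312.05922.

\bibitem{CV2} K.~Cieliebak and E.~Volkov, {\em String topology operations
under Chen's iterated integrals and homotopy transfer}, arXiv:2607.03782.

\bibitem{Gol} W.~M.~Goldman, {\em Invariant functions on Lie groups and
Hamiltonian flows of surface group representations}, Invent. Math. 85
(1986).

\bibitem{GG} M.~Golubitsky and V.~Guillemin, {\em Stable Mappings and Their
Singularities}, Springer, 1973.

\bibitem{GH} M.~Goresky and N.~Hingston, {\em Loop products and closed
geodesics}, Duke Math. J. 150 (2009).

\bibitem{HW} N.~Hingston and N.~Wahl, {\em Product and coproduct in string
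topology}, arXiv:1709.06839.

\bibitem{Kon} M.~Kontsevich, {\em Feynman diagrams and low-dimensional
topology}, First European Congress of Mathematics, Vol.~II, Birkh\"auser,
1994.

\bibitem{KS} M.~Kontsevich and Y.~Soibelman, {\em Homological mirror
symmetry and torus fibrations}, Symplectic Geometry and Mirror Symmetry,
World Scientific, 2001.

\bibitem{Mnev} P.~Mnev, {\em Discrete BF theory}, arXiv:0809.1160.

\bibitem{NW} F.~Naef and T.~Willwacher, {\em String topology and
configuration spaces of two points}, arXiv:1911.06202.

\bibitem{Sul} D.~Sullivan, {\em Open and closed string field theory
interpreted in classical algebraic topology}, arXiv:math/0302332.

\bibitem{Tan} T.~Taniguchi, {\em Non-commutative divergence and the Turaev
cobracket}, arXiv:2403.16566.

\bibitem{Thom} R.~Thom, {\em Quelques propri\'et\'es globales des
vari\'et\'es diff\'erentiables}, Comment. Math. Helv. 28 (1954).

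\end{thebibliography}

\end{document}
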